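\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jw}{\langle w,z\rangle}

\begin{document}

\title[Uniform expansions for subelliptic Hermite functions]{Uniform small-time expansions for Hermite functions on subRiemannian manifolds and the CR sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

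\begin{abstract}
We prove that, at any point of any subRiemannian manifold, the rescaled logarithmic derivatives of the heat kernel have a complete expansion in powers of $\sqrt t$, with remainders bounded by explicit polynomial weights on a neighborhood that does not shrink with $t$. In step two the exponent in these weights is optimal. On the CR sphere the expansion converges, up to an exponentially small error, and we determine exactly the growing balls on which the Hermite functions tend uniformly to those of the Heisenberg group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hermite polynomials are obtained by differentiating a Gaussian and then dividing by it. The same procedure applied to the heat kernel of a manifold yields its Hermite functions, whose small-time behavior measures how closely the manifold resembles its tangent cone.

Mitchell \cite{Mitchell} proved that on a compact Lie group the rescaled Hermite functions tend to Hermite polynomials, both locally uniformly and in $L^q$ of a Gaussian measure. Campbell and Melcher \cite{CM} obtained a subelliptic counterpart of the first statement: on $SU(2)$ and on the CR sphere $\mathbb{S}^{2d+1}$, the rescaled Hermite functions tend to those of the Heisenberg group, uniformly on compact sets.

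A compact set in the rescaled variables only contains points within distance $O(\sqrt t)$ of the pole. Farther out the kernel is exponentially small. To control its logarithmic derivatives there, one needs errors that are small relative to the kernel itself, also on the cut locus and along abnormal geodesics. The present paper gives such estimates, first on arbitrary subRiemannian manifolds and then, in sharp form, in the setting of \cite{CM}.

\subsection{Statement of Results}

\subsubsection{The general case}

Let $M$ be a connected $n$-dimensional manifold with a smooth positive measure $\mu$, and let $X_1,\ldots,X_m$ be smooth vector fields satisfying H\"ormander's condition. Let $p_t(x,y)$ be the minimal heat kernel of
\[ L=-\sum_{i=1}^m X_i^*X_i=\sum_{i=1}^m \left(X_i^2+(\mathrm{div}_\mu X_i)X_i\right). \]
Fix any $o\in M$ and write $p_t(y)=p_t(o,y)$. For a word $I=(i_1,\ldots,i_k)$, set $|I|=k$ and $X_I=X_{i_1}\cdots X_{i_k}$. The associated Hermite function is
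\[ K_I(t,y):=\frac{(X_Ip_t)(y)}{p_t(y)}. \]

\begin{notation}
Fix privileged coordinates $x=(x_1,\ldots,x_n)$ at $o$, with weights $1=s_1\le\cdots\le s_n=s$; see \cite{Bellaiche}. Thus $s$ is the step at $o$. We multiply $\mu$ by a constant so that its density at $o$ is $1$, and set
\[ \delta_\varepsilon x=(\varepsilon^{s_1}x_1,\ldots,\varepsilon^{s_n}x_n),\quad Q=\sum_j s_j,\quad \|x\|=\sum_j|x_j|^{1/s_j},\quad \jx=1+\|x\|. \]
\end{notation}

The limits $\hX_i=\lim_{\varepsilon\downarrow0}\varepsilon\delta_\varepsilon^*X_i$ are polynomial vector fields on $\R^n$, homogeneous of degree $-1$, which satisfy H\"ormander's condition. We call $(\R^n,dx,\hX_i)$ the \emph{nilpotent model}. Let $h_t(x,y)$ be the heat kernel of $\widehat L=\sum\hX_i^2$, let $h_t(x)=h_t(0,x)$, and put
\[ H_I(x):=\frac{(\hX_Ih_1)(x)}{h_1(x)},\qquad \nu:=\begin{cases}3&\text{if } s\le2,\\ 2s+1&\text{if } s\ge3.\end{cases} \]

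\begin{theorem}
\label{t.main}
There exist a neighborhood $U$ of $o$, a time $t_0>0$, and smooth functions $H_{I,j}$ on $\R^n$, with $H_{I,0}=H_I$ and $|H_{I,j}(x)|\le C_{I,j}\jx^{|I|+j\nu}$, such that
\begin{equation}
\label{e.main}
\bigg|t^{|I|/2}K_I(t,\delta_{\sqrt t}x)-\sum_{j<N}t^{j/2}H_{I,j}(x)\bigg|\le C_{I,N}\jx^{|I|}\big(\sqrt t\,\jx^\nu\big)^N
\end{equation}
for all words $I$, all $N\ge0$, all $t\in(0,t_0]$, and all $x$ with $\delta_{\sqrt t}x\in U$. Also, if $\sqrt t\,\jx^\nu$ is sufficiently small, then
\begin{equation}
\label{e.ratio}
t^{Q/2}p_t(\delta_{\sqrt t}x)=h_1(x)\big(1+O(\sqrt t\,\jx^\nu)\big).
\end{equation}
For each $s\ge2$ there is an example in which $\nu$ cannot be replaced in \eqref{e.main} by any number smaller than $s+1$. In particular, $\nu=3$ is optimal in step two.
\end{theorem}

We do not assume that $M$ is compact, complete or equiregular, and abnormal minimizers are allowed. Taking $N=1$ and $x$ in a compact set gives the theorems of \cite{CM}, now with a rate. The case $s=2$ also covers the anti-de Sitter spaces and compact semisimple groups proposed there for further study. Since the weights in \eqref{e.main} are polynomial, Gaussian upper bounds give the analogue of Mitchell's $L^q$ theorem to all orders.

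\begin{cor}
\label{c.Lq}
Let $1\le q<\infty$. The left side of \eqref{e.main} has $L^q$ norm $O(t^{N/2})$ on $\delta_{1/\sqrt t}U$, with respect to either $h_1(x)\,dx$ or $t^{Q/2}p_t(\delta_{\sqrt t}x)\,dx$.
\end{cor}

\subsubsection{The CR sphere}

On $\mathbb{S}^{2d+1}\subset\mathbb{C}^{d+1}$ we use, as in \cite{CM}, the coordinates
\[ \mathbb{C}^d\times[-\pi,\pi]\ni(w,z)\mapsto \frac{e^{iz}(w,1)}{\sqrt{1+|w|^2}} \]
and the vector fields $T_0=\partial_z$ and
\[ T_j=e^{-iz}\bigg(\sqrt{1+|w|^2}\,\partial_{w_j}+\frac{i\overline w_j}{2\sqrt{1+|w|^2}}\,\partial_z\bigg),\qquad j=1,\ldots,d, \]
which are smooth on the whole sphere. Their Heisenberg counterparts are $\mathcal Z_0=\partial_z$ and $\mathcal Z_j=\partial_{w_j}+\frac i2\overline w_j\partial_z$. Let $p_{t,d}$ be the subelliptic heat kernel of the sphere with pole $(w,z)=(0,0)$, and let
\begin{equation}
\label{e.heis}
h_{1,d}(w,z)=\frac1{(4\pi)^{d+1}}\int_\R e^{i\lambda z/2}\Big(\frac\lambda{\sinh\lambda}\Big)^de^{-|w|^2\lambda\coth\lambda/4}\,d\lambda
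\end{equation}
be the Heisenberg kernel at time $1$. Given $\kappa\in\{0,1,\ldots,d\}^k$ with $k\ge1$, let $\ell$ be the number of its nonzero entries, let $|\kappa|=2k-\ell$, and let $T_\kappa=T_{\kappa_1}\cdots T_{\kappa_k}$, with $\mathcal Z_\kappa$ defined likewise. Set $\jw=(1+|w|^2+|z|)^{1/2}$ and, for $|z|\le\pi/t$,
\[ K^t_\kappa(w,z):=t^{|\kappa|/2}\,\frac{T_\kappa p_{t,d}}{p_{t,d}}(\sqrt t\,w,tz),\qquad H_\kappa:=\frac{\mathcal Z_\kappa h_{1,d}}{h_{1,d}}. \]

\begin{theorem}
\label{t.sphere}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] There exist $c>0$ and functions $H_{\kappa,j}$, with $H_{\kappa,0}=H_\kappa$ and $|H_{\kappa,j}|\le C_\kappa c^{-j}\jw^{\ell+2j}$, such that, uniformly for $t\jw^2\le c/2$,
\[ K^t_\kappa(w,z)=\sum_{j=0}^\infty t^jH_{\kappa,j}(w,z)+O(e^{-c/t}). \]
\item[(ii)] For all $t\in(0,1]$, $w\in\mathbb{C}^d$ and $|z|\le\pi/t$,
\[ |K^t_\kappa(w,z)-H_\kappa(w,z)|\le C_\kappa\, t\,\jw^{\ell+2}. \]
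\item[(iii)] Let $R(t)\ge1$. As $t\downarrow0$, the difference $K^t_\kappa-H_\kappa$ tends to $0$ uniformly on $\{\jw\le R(t)\}$ if and only if $R(t)=o(t^{-1/(\ell+2)})$.
\end{enumerate}
\end{theorem}

In particular, the error is small compared with the natural size $\jw^\ell$ as soon as $t\downarrow0$ and the point $(\sqrt t\,w,tz)$ tends to the pole, however slowly.

\subsection{Discussion}

The closest general result is due to Colin de Verdi\`ere, Hillairet, and Tr\'elat \cite{CHT}, who expand the rescaled heat kernel of a H\"ormander operator to all orders in the $C^\infty$ topology. Their theorem already implies \eqref{e.main} for $x$ in a fixed compact set, and we build the coefficients by iterating Duhamel's formula as they do. The new content of Theorem \ref{t.main} is the control in $x$. For example, in step two \eqref{e.ratio} shows that the kernel is equivalent to its nilpotent model throughout the zone $\|x\|=o(t^{-1/6})$, which is the analogue of Cram\'er's zone in the central limit theorem.

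At a fixed positive distance from the pole, and away from abnormal minimizers, logarithmic derivatives were estimated by Neel and Sacchelli \cite{NS}. Recently Baudoin and Yang \cite{BY} proved, using Li--Yau inequalities and bridge measures, that $|\nabla\log p_t|\le C(t^{-1/2}+\dist/t)$ for H\"ormander operators of any step on compact manifolds and for homogeneous ones on $\R^n$. This contains the case $N=0$, $|I|=1$ of \eqref{e.main} for compact $M$. We need that bound for all $I$, and we give a short proof by an insertion argument in the spirit of Kesten's ratio limit theorem \cite{Kesten}.

The gain from $2s+1=5$ to $3$ in step two comes from Proposition \ref{p.vert}: in every step-two model, the vertical derivatives of $\log h_1$ are bounded. Sharp derivative bounds have been obtained from explicit asymptotics on particular groups; see \cite{LZ,LMZ} and their references. Our proof instead extracts a complex Wishart matrix from L\'evy's series for the stochastic area. A related use of series for the area and of Wishart matrices, leading to couplings and integrated gradient bounds, appears in \cite{ABBF}. The proof of Theorem \ref{t.sphere} starts, as does \cite{CM}, from the formula of Baudoin and Wang \cite{BW}. The contours are adapted from those used for the Heisenberg kernel, for instance in \cite{HM}.

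For $s\ge3$ we only show that the best exponent lies between $s+1$ and $2s+1$, and we do not determine it. Also, optimality in Theorem \ref{t.main} refers to the class of all structures of a given step and all privileged charts. Particular ones can do better, as the sphere shows.

\section{Analysis of the subelliptic heat kernel and its derivatives}
\label{s.kernel}

In this section $(M,\mu,X_i)$ is either compact, or is a nilpotent model with $o=0$. We write $P_t=e^{tL}$, $\dist$ for the subRiemannian distance, and $V(x,r)$ for the measure of a ball.

\begin{notation}
The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on the structure and on fixed parameters such as orders of differentiation, but not on times or points. We put
\[ \rho_t(x,y)=1+\frac{\dist(x,y)}{\sqrt t},\qquad \rho=\rho(t,y)=\rho_t(o,y),\qquad \omega=\sqrt t\,\rho^\nu. \]
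\end{notation}

We use the following known facts, for $r$ and $t$ in any bounded interval. First, by \cite{NSW,Bellaiche} and by homogeneity in the model,
\[ V(x,2r)\le CV(x,r),\qquad V(o,r)\asymp r^Q,\qquad \dist(o,x)\asymp\|x\|, \]
where the last relation holds near $o$, and everywhere in the model. Second,
\begin{equation}
\label{e.gauss}
p_t(x,y)\ge\frac{e^{-C\dist(x,y)^2/t}}{CV(x,\sqrt t)},\qquad |X_Ip_t(x,y)|\le\frac{C_Ie^{-\dist(x,y)^2/C_It}}{t^{|I|/2}V(x,\sqrt t)},
\end{equation}
where $X_I$ acts on either variable. This is \cite[Theorems 2--4]{JS} in the compact case and the main theorem of \cite{BB} for the model. (A constant orthogonal change of the $\hX_i$ reduces to the linearly independent fields of \cite{BB}.) It follows that for each $I$ there are $c>0$ and $B\ge1$ with
\begin{equation}
\label{e.B}
e^{c\dist(x,y)^2/t}|X_Ip_t(x,y)|\le Ct^{-|I|/2}p_{Bt}(x,y).
\end{equation}

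\subsection{Comparison of nearby times}

The time $Bt$ in \eqref{e.B} causes an exponential loss. We avoid it by applying \eqref{e.B} only over a time of order $t/\rho^2$, and then using the next lemma.

\begin{lemma}
\label{l.time}
Fix $A\ge1$. If $t\in(0,1]$, $t'\ge t/2$ and $|t'-t|\le At/\rho_t(x,y)^2$, then $p_{t'}(x,y)\le C_Ap_t(x,y)$.
\end{lemma}

\begin{proof}
Write $r=\rho_t(x,y)$. If $r^2\le4A$, the claim follows from \eqref{e.gauss} and doubling. Otherwise let $N=\lfloor r^2/4A\rfloor$ and $\tau=t'/N$, so that $r^2\le8AN$ and $\tau\ge2|t'-t|$. Give the chains $x=x_0,x_1,\ldots,x_N=y$ the probability density
\[ p_{t'}(x,y)^{-1}\prod_{i=1}^Np_\tau(x_{i-1},x_i), \]
and let $D_i=\dist(x_{i-1},x_i)^2/\tau$. By \eqref{e.B} and \eqref{e.gauss},
\[ \mathbb{E}\,e^{c(D_1+\cdots+D_N)}\le C^N\frac{p_{Bt'}(x,y)}{p_{t'}(x,y)}\le C^Ne^{Cr^2}\le e^{C_AN}. \]
By Jensen's inequality there is an index $i$ with $\mathbb{E}D_i\le C_A/c$. The event $\{D_i\le2C_A/c\}$ then has probability at least $1/2$. Since $\tau'=\tau+t-t'$ lies in $[\tau/2,3\tau/2]$, on this event \eqref{e.gauss} gives $p_\tau(x_{i-1},x_i)\le Cp_{\tau'}(x_{i-1},x_i)$. Replacing this one factor and integrating over all chains yields $\frac12p_{t'}(x,y)\le Cp_t(x,y)$.
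\end{proof}

\begin{prop}
\label{p.log}
For all $I$, all $t\in(0,1]$ and all $x,y\in M$,
\[ |X_Ip_t(x,y)|\le C_I\,t^{-|I|/2}\rho_t(x,y)^{|I|}\,p_t(x,y). \]
\end{prop}

\begin{proof}
Fix $(t,x,y)$ and let $\tau=t/(2\rho_t(x,y)^2)$. Differentiate the second factor in $p_t(x,\cdot)=\int p_{t-\tau}(x,z)p_\tau(z,\cdot)\,d\mu(z)$. By \eqref{e.B}, the result at $y$ is at most $C\tau^{-|I|/2}p_{t+(B-1)\tau}(x,y)$ in absolute value, and Lemma \ref{l.time} applies.
\end{proof}

\subsection{Estimates for Duhamel integrals}

\begin{notation}
For $E\ge1$, let $\Omega_E=\{(t,y)\in(0,1]\times M:\omega\le E\}$ if $M$ is compact, and let $\Omega_E=(0,1]\times M$ in the model. A function $f$ on $(0,1]\times M$ is \emph{tame} if
\[ |f|\le Ct^{-Q/2}e^{-c\rho^2}\ \text{ everywhere}\qquad\text{and}\qquad|f|\le C_E\,p_t\ \text{ on each }\Omega_E. \]
We write $f\prec t^a\rho^b$ if $t^{-a}\rho^{-b}f$ is tame, and we set $\cD F(t)=\int_0^tP_{t-\sigma}F(\sigma)\,d\sigma$.
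\end{notation}

In the model, $f$ is tame exactly when $|f|\le Ch_t$. In both cases, for tame $f$ and $k\ge0$, the lower bound in \eqref{e.gauss} gives $c>0$ and $B\ge1$ such that
\begin{equation}
\label{e.tail}
\rho(\sigma,z)^k|f(\sigma,z)|\le Ce^{-c\rho(\sigma,z)^2}p_{B\sigma}(z).
\end{equation}

\begin{lemma}
\label{l.moment}
Let $f$ be tame, $k\ge0$ and $A\ge1$. If $(t,y)\in\Omega_E$, $0<\sigma\le t$, $\theta\ge0$ and $t/2\le\sigma+\theta\le At$, then
\[ P_\theta\big[(\rho^k|f|)(\sigma,\cdot)\big](y)\le C\rho(t,y)^kp_{\sigma+\theta}(y). \]
\end{lemma}

\begin{proof}
Let $R=\lambda\rho(t,y)$ with $\lambda\ge1$. If $\rho(\sigma,z)\le R$, then $(\sigma,z)\in\Omega_{E\lambda^\nu}$. Using \eqref{e.tail} at the other points $z$, we get
\[ (\rho^k|f|)(\sigma,\cdot)\le C_{E\lambda^\nu}R^kp_\sigma+Ce^{-cR^2}p_{B\sigma}, \]
with the constants in the last term independent of $\lambda$. Now apply $P_\theta$. Since
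\[ p_{B\sigma+\theta}(y)\le Ct^{-Q/2}\le Ce^{C\rho(t,y)^2}p_{\sigma+\theta}(y), \]
it suffices to take for $\lambda$ a large constant.
\end{proof}

\begin{lemma}
\label{l.duh}
Let $a\in\R$ and $b\ge0$, and let $F$ be smooth with $X_JF\prec t^{a-1-|J|/2}\rho^{b+|J|}$ for all $J$.
\begin{enumerate}
\item[(a)] If $a>0$, then $\cD F\prec t^a\rho^b$.
\item[(b)] Suppose that $u\prec t^a\rho^b$ and
\begin{equation}
\label{e.mild}
u(t)=P_\tau u(t-\tau)+\int_0^\tau P_\theta F(t-\theta)\,d\theta\qquad\text{for }0<\tau<t\le1,
\end{equation}
as is the case for $u=\cD F$ when $a>0$. Then $|X_Iu|\le Ct^{a-|I|/2}\rho^{b+|I|}p_t$ on each $\Omega_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the bound on $\Omega_E$ follows from Lemma \ref{l.moment} with $\theta=t-\sigma$. The Gaussian bound holds because $|\cD F(t)|\le C\int_0^t\sigma^{a-1}p_{t+(B-1)\sigma}\,d\sigma$ by \eqref{e.tail}.

For (b), fix $(t,y)\in\Omega_E$, write $r=\rho(t,y)$, and take $\tau=t/(2r^2)$ in \eqref{e.mild}. By \eqref{e.B},
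\begin{equation}
\label{e.XP}
|X_IP_\eta g|\le C\eta^{-|I|/2}P_{B\eta}|g|.
\end{equation}
Together with Lemmas \ref{l.moment} and \ref{l.time}, this gives
\[ |X_IP_\tau u(t-\tau)|(y)\le C\tau^{-|I|/2}t^ar^bp_t(y). \]
To treat the integral, let $g=F(t-\theta)$, which in the model is a Schwartz function. With $l=|I|$, Taylor's formula in time reads
\[ P_\theta g=\sum_{k=0}^l\frac{(\theta-\tau)^k}{k!}P_\tau L^kg-\int_\theta^\tau\frac{(\theta-\eta)^l}{l!}P_\eta L^{l+1}g\,d\eta. \]
Since $|\theta-\eta|\le\eta$ in the last term, \eqref{e.XP} implies
\[ |X_IP_\theta g|\le C\tau^{-|I|/2}\max_{k\le l+1}\ \sup_{0<\eta\le\tau}\tau^kP_{B\eta}|L^kg|. \]
Now $L^kF\prec t^{a-1-k}\rho^{b+2k}$. By Lemmas \ref{l.moment} and \ref{l.time} again, the right side at $y$ is at most $C\tau^{-|I|/2}t^{a-1}r^bp_t(y)$. Integrating over $\theta\in(0,\tau)$ finishes the proof.
\end{proof}

\subsection{Vertical derivatives in step two}

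Consider a model with $s=2$, and write $\hP_t$ for its semigroup. Call the coordinates of weight $2$ \emph{vertical}, and let $Z^\alpha$ denote a partial derivative of order $|\alpha|$ in these coordinates. The $\hX_i$, and hence $\hP_t$, commute with vertical translations. The brackets $[\hX_i,\hX_j]$ are constant vectors which span the vertical space. Proposition \ref{p.log} loses a factor $\rho^2$ for each vertical derivative, and we now remove this factor.

\begin{prop}
\label{p.vert}
If $s=2$, then $h_t(x+\zeta,y)\le e^{C|\zeta|/t}h_t(x,y)$ for all $t>0$, all $x,y$, and all vertical $\zeta$. Consequently $|Z^\alpha\hP_tf|\le C_\alpha t^{-|\alpha|}\hP_t|f|$.
\end{prop}

\begin{proof}
The first assertion gives the second for $|\alpha|=1$. The general case follows by writing $\hP_t$ as a product of $|\alpha|$ equal factors and placing one derivative on each.

By scaling we may take $t=1/2$. Let $\beta$ be a standard Brownian motion in $\R^m$. The solution of $dY=\sum\hX_i(Y)\circ d\beta^i$ started at $x$ has density $h_{1/2}(x,\cdot)$ at time $1$. Direct integration gives, for a polynomial map $\Psi$,
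\[ Y_1=\Psi(x,\beta_1)+\sum_{i<j}\mathcal A_{ij}[\hX_i,\hX_j],\qquad \mathcal A_{ij}=\frac12\int_0^1(\beta^id\beta^j-\beta^jd\beta^i). \]
The solution started at $x+\zeta$ is $Y+\zeta$, and $\zeta=\sum_{i<j}\Theta_{ij}[\hX_i,\hX_j]$ for a real antisymmetric matrix $\Theta$ of operator norm $\|\Theta\|\le C|\zeta|$. So it suffices to prove that, conditionally on $\beta_1$,
\begin{equation}
\label{e.law}
\mathrm{Law}(\mathcal A+\Theta)\le e^{2\pi m^2\|\Theta\|}\,\mathrm{Law}(\mathcal A).
\end{equation}

Expanding $d\beta$ in a Fourier series gives L\'evy's formula
\[ \mathcal A=\sum_{k=1}^\infty\im(v_kv_k^*),\qquad v_k=\frac{\eta_k+i(\xi_k-\sqrt2\,\beta_1)}{\sqrt{2\pi k}}, \]
where $\beta_1,\xi_k,\eta_k$ are independent standard Gaussian column vectors and $\im$ is taken entrywise. For $k\le2m$ we have $1/(2\pi k)\ge1/(4\pi m)$. We may therefore realize the $m\times2m$ matrix with columns $v_1,\ldots,v_{2m}$ as $(4\pi m)^{-1/2}(G+G')$, where the real and imaginary parts of the entries of $G$ are independent standard Gaussians, and $G$ is independent of $(G',\beta_1,(v_k)_{k>2m})$.

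Condition on this triple. Since $G'$ has rank at most $m$, there is a unitary $2m\times2m$ matrix $S$ such that the last $m$ columns of $G'S$ vanish. Multiplication by $S$ on the right changes neither the law of $G$ nor the product $(G+G')(G+G')^*$. Hence
\[ \mathcal A=\mathcal A'+\frac{\im W}{4\pi m},\qquad W=G_0G_0^*, \]
where $G_0$ consists of the last $m$ columns of $GS$ and is independent of $\mathcal A'$. The complex Wishart matrix $W$ has size $m$ and $m$ degrees of freedom, so its density on the cone of positive definite Hermitian matrices is a constant times $e^{-\tr W/2}$; see \cite{Goodman}. Adding a positive semidefinite matrix $\Pi$ maps this cone into itself, and thus
\[ \mathrm{Law}(W+\Pi)\le e^{\tr\Pi/2}\,\mathrm{Law}(W). \]
The choice $\Pi=4\pi m(\|\Theta\|\,\mathrm{Id}+i\Theta)$ gives \eqref{e.law}.
\end{proof}

\section{Asymptotics of Hermite functions on subRiemannian manifolds}

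We first construct an approximate kernel in the model, and then compare it with $p_t$. Until Proposition \ref{p.rem}, the symbols $\rho$ and $\cD$ refer to the model, so that $\rho\asymp1+\|x\|/\sqrt t$.

\begin{notation}
For $a\in\R$ and $b\ge0$, let $\cS(a,b)$ be the space of smooth functions $f$ on $(0,1]\times\R^n$ such that
\[ |\hX_JZ^\alpha f|\le C_{J,\alpha}\,t^{a-|J|/2-|\alpha|}\rho^{b+|J|}h_t \]
for all $J$ and $\alpha$. If $s\ne2$, only $\alpha=0$ is allowed. A differential operator has \emph{type} $(k,j)$ if it maps every $\cS(a,b)$ into $\cS\big(a+\frac{j-k}2,\,b+k+j(\nu-2)\big)$. Types add under composition.
\end{notation}

\begin{lemma}
\label{l.S}
We have $h\in\cS(0,0)$, and $\cD$ maps $\cS(a-1,b)$ into $\cS(a,b)$ for $a>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{p.vert}, $Z^\alpha h_t=Z^\alpha\hP_{t/2}h_{t/2}\prec t^{-|\alpha|}$. Lemma \ref{l.duh}(b) with $F=0$ then gives the first claim. If $F\in\cS(a-1,b)$, then
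\[ Z^\alpha\cD F(t)=\int_0^{t/2}Z^\alpha\hP_{t-\sigma}F(\sigma)\,d\sigma+\int_{t/2}^t\hP_{t-\sigma}Z^\alpha F(\sigma)\,d\sigma\prec t^{a-|\alpha|}\rho^b \]
by Proposition \ref{p.vert} and Lemma \ref{l.moment}. Now apply Lemma \ref{l.duh}(b) to $Z^\alpha\cD F$ and $Z^\alpha F$. For $\alpha=0$ Proposition \ref{p.vert} is not needed, so the argument also covers $s\ne2$.
\end{proof}

\begin{lemma}
\label{l.type}
Let $U_0$ be a relatively compact neighborhood of $o$ in the chart. For every $I$ and $N\ge1$ we have, on $U_0$,
\[ X_I=\sum_{j<N}X_I^{(j)}+X_I^{(\ge N)}. \]
Here $X_I^{(0)}=\hX_I$, the operator $X_I^{(j)}$ is homogeneous of degree $j-|I|$ and of type $(|I|,j)$, and $X_I^{(\ge N)}$ is a finite sum of operators of types $(|I|,j)$ with $j\ge N$. The same holds for $L$, with $2$ in place of $|I|$ and $L^{(0)}=\widehat L$.
\end{lemma}

\begin{proof}
Say that a smooth function has order $q$ if its Taylor series at $0$ has no monomial of weighted degree less than $q$. Let $\varphi$ be either a homogeneous polynomial of degree $q$, or a compactly supported function of order $q$. Then
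\[ |\hX_JZ^\alpha\varphi|\le C(\sqrt t\,\rho)^{q-|J|-2|\alpha|}. \]
Indeed, when the exponent is negative the left side vanishes in the first case, while in the second $\sqrt t\,\rho$ is bounded on the support. So multiplication by $\varphi$ maps $\cS(a,b)$ into $\cS(a+q/2,b+q)$. In particular it has type $(0,q)$.

Choose iterated brackets $Y_1,\ldots,Y_n$ of the $\hX_i$, of lengths $s_1,\ldots,s_n$, which form a basis at $0$. By homogeneity their coefficient matrix is block triangular with constant invertible diagonal blocks. Hence $\partial_j=\sum_kq_{jk}Y_k$ with $q_{jk}$ a homogeneous polynomial of degree $s_k-s_j$. The coefficient of $\partial_j$ in $X_i-\hX_i$ has order $s_j$, and so
\[ X_i=\hX_i+\sum_ka_{ik}Y_k,\qquad a_{ik}\text{ of order }s_k. \]
The field $\hX_i$ has type $(1,0)$. The field $Y_k$ maps $\cS(a,b)$ into $\cS(a-s_k/2,b+e_k)$, where $e_k=0$ if $s_k=s=2$, and $e_k=s_k$ otherwise. In all cases $s_k+e_k\le\nu-1$. If $\varphi$ is as above with $q=s_k+j-1$ and $j\ge1$, then $\varphi Y_k$ has type $(1,j)$, because
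\[ q+e_k\le\nu-2+j\le1+j(\nu-2). \]
Now expand $a_{ik}$ and $\mathrm{div}_\mu X_i$ into homogeneous polynomials plus remainders, cut the remainders off outside $U_0$, and multiply out.
\end{proof}

Define
\[ f_0=h,\qquad f_j=\cD\bigg(\sum_{i=1}^jL^{(i)}f_{j-i}\bigg)\quad(j\ge1). \]
Since $2+i(\nu-2)\le i\nu$ for $i\ge1$, the two lemmas and scaling give, by induction,
\begin{equation}
\label{e.fj}
f_j\in\cS(j/2,j\nu),\qquad f_j(t,\delta_{\sqrt t}x)=t^{(j-Q)/2}f_j(1,x).
\end{equation}
Fix a nonnegative $\chi\in C_c^\infty(U_0)$ equal to $1$ on a neighborhood $U$ of $o$, and regard $u_N=\chi\sum_{j<N}f_j$ as a function on $(0,1]\times M$. From now on $\rho$, $\omega$ and $\cD$ refer to $M$. The two versions of $\rho$ are comparable on $U_0$.

\begin{prop}
\label{p.rem}
If $M$ is compact, then for all $I$ and $N\ge1$,
\[ |X_I(p_t-u_N)|\le Ct^{-|I|/2}\rho^{|I|}\omega^Np_t\qquad\text{on }\Omega_1. \]
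\end{prop}

\begin{proof}
By the definition of the $f_j$,
\[ F_N:=(\partial_t-L)u_N=-\chi\sum_{j<N}L^{(\ge N-j)}f_j-[L,\chi]\sum_{j<N}f_j. \]
Terms containing a derivative of $\chi$ are supported away from $o$. Thus \eqref{e.fj} and Lemma \ref{l.type} give
\begin{equation}
\label{e.FN}
|X_JF_N|\le Ct^{-1-|J|/2}\rho^{|J|}\omega^N(1+\omega)^C\chi h_t+Ce^{-c/t}.
\end{equation}
The function $e^{-c/t}$, times any power of $t$, is tame. This is because $\rho^2\le C/t$ everywhere and $\rho^2\le C_Et^{-1/\nu}$ on $\Omega_E$.

We claim that $u_1=\chi h$ is tame. Its Gaussian bound is clear. Fix $(t,y)\in\Omega_E$ and let $R=\lambda\rho(t,y)$. If $\sigma\le t$ and $\rho(\sigma,z)\le R$, then $\omega(\sigma,z)\le E\lambda^\nu\sqrt{\sigma/t}$. At the other points $z$ we use \eqref{e.tail}, which only requires the Gaussian bound. Then \eqref{e.FN} gives, for $\sigma\le t$,
\[ (\partial_\sigma-L)u_1\le\frac{\gamma}{\sqrt{\sigma t}}\,u_1+\frac{C}{\sqrt\sigma}\,e^{-cR^2}p_{B\sigma}+Ce^{-c/t}, \]
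where $\gamma$ depends on $E$ and $\lambda$, while $c,C,B$ do not. The measure $u_1(\sigma)\,d\mu$ tends weakly to the unit mass at $o$ as $\sigma\downarrow0$. Duhamel's formula for $e^{-2\gamma\sqrt{\sigma/t}}u_1(\sigma)$ therefore yields
\[ e^{-2\gamma}u_1(t,y)\le p_t(y)+Ct^{-Q/2}e^{-cR^2}+Ce^{-c/t}. \]
If $\lambda$ is a large constant, the right side is at most $C_Ep_t(y)$. This proves the claim.

It follows that $(1+\omega)^C\chi h$ is tame, so \eqref{e.FN} gives $X_JF_N\prec t^{N/2-1-|J|/2}\rho^{N\nu+|J|}$. For $j\ge1$ we have $f_j(\sigma)\to0$ in $L^1$ as $\sigma\downarrow0$. Hence $u_N-p=\cD F_N$, and Lemma \ref{l.duh} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
\emph{Compact $M$.} Put
\[ \Phi_{I,j}=\frac1{h_1}\sum_{i=0}^jX_I^{(i)}f_{j-i}(1,\cdot), \]
so that $|\Phi_{I,j}|\le C\jx^{|I|+j\nu}$, $\Phi_{I,0}=H_I$ and $\Phi_{\emptyset,0}=1$. Define $H_{I,j}$ recursively by $\sum_{i=0}^jH_{I,i}\Phi_{\emptyset,j-i}=\Phi_{I,j}$. These functions satisfy the stated bounds.

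At a point $\delta_{\sqrt t}x\in U$ we have $\rho\asymp\jx$. By Proposition \ref{p.rem} with $N=1$, there is $\omega_0\in(0,1]$ such that $\frac12h_t\le p_t\le2h_t$ when $\omega\le\omega_0$. At such points Proposition \ref{p.rem}, Lemma \ref{l.type} and \eqref{e.fj} give
\[ \frac{t^{(Q+|I|)/2}(X_Ip_t)(\delta_{\sqrt t}x)}{h_1(x)}=\sum_{j<N}t^{j/2}\Phi_{I,j}(x)+O\big(\jx^{|I|}\omega^N\big). \]
The case $I=\emptyset$ contains \eqref{e.ratio}, and dividing by that case gives \eqref{e.main}. If $\omega>\omega_0$ or $N=0$, each term on the left of \eqref{e.main} is separately $O(\jx^{|I|}\omega^N)$, by Proposition \ref{p.log} and the bounds on $H_{I,j}$.

\emph{General $M$.} Identify a coordinate ball about $o$ with an open subset of a torus, and let $\psi$ be a cutoff supported in the ball and equal to $1$ near $o$. Equip the torus with the H\"ormander fields $\psi X_i$ and $(1-\psi)\partial_j$, and with a smooth positive measure equal to $\mu$ near $o$. Let $p'_t$ and $P'_t$ be its kernel and semigroup.

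Near $o$, the difference $v=p-p'$, extended by zero to $t\le0$, solves the heat equation in the sense of distributions. It is therefore smooth by H\"ormander's theorem. For a cutoff $\chi$ with small support and equal to $1$ near $o$,
\[ \chi v(t)=-\int_0^tP'_{t-\sigma}[L,\chi]v(\sigma)\,d\sigma. \]
The source is bounded and vanishes near $o$. By Proposition \ref{p.log} and the Gaussian upper bound for $p'$, we get $|X_Iv|\le C_Ie^{-c/t}$ near $o$, with $c$ and the neighborhood independent of $I$. Shrink $U$ so that $p'_t\ge C^{-1}e^{-c/2t}$ on $U$. For small $t$, both $p_t/p_t'-1$ and the differences of the Hermite functions are then $O(e^{-c/3t})$ on $U$. So \eqref{e.main} and \eqref{e.ratio} carry over to $M$, as does the Gaussian upper bound needed for Corollary \ref{c.Lq}.

\emph{The lower bound on the exponent.} Let $G$ be a Carnot group of step $s\ge2$ with exponential coordinates $(x',z)$, where $z$ is one coordinate of the top layer. Let $M=\R\times G$, with the additional field $\partial_{x_0}$. The coordinates $x_0$, $x'$, $\tilde z=z-x_0^{s+1}$ are privileged, with nilpotent model $\R\times G$. In these coordinates, by exact scaling,
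\[ t^{|I|/2}K_I\big(t,\delta_{\sqrt t}(x_0,x',\tilde z)\big)=H_I\big(x_0,x',\tilde z+\sqrt t\,x_0^{s+1}\big). \]
The field $\partial_z$ is a linear combination of the $X_I$ with $|I|=s$. At $x'=0$, the corresponding combination of the coefficients of $t^{j/2}$ is
\[ \frac1{j!}\,x_0^{j(s+1)}\phi^{(j+1)}(\tilde z), \]
where $\phi(z)$ is the logarithm of the time-one kernel of $G$ at $(0,z)$. By \eqref{e.gauss}, $-\phi(z)\asymp|z|^{2/s}$ as $z\to\pm\infty$. So $\phi$ is not a polynomial, and none of its derivatives vanishes identically. If \eqref{e.main} holds with an exponent $\nu'$, then letting $t\downarrow0$ and afterwards $x_0\to\infty$ gives $j(s+1)\le s+j\nu'$ for all $j$. Hence $\nu'\ge s+1$.
\end{proof}

\begin{remark}
In step two, \eqref{e.main} is already sharp for $N=|I|=1$. Take the Heisenberg group with $X_1=\partial_x-y\partial_z$ and $X_2=\partial_y+x\partial_z$, in the privileged coordinates $(x-z,y,z)$. As above, $H_{(1),1}=z\,\partial_xH_{(1)}$. On the $z$-axis, $h_1$ is a multiple of $\cosh^{-2}(\pi z/4)$, and the heat equation reads $2\partial_x^2h_1=-(2+z\partial_z)h_1$. Therefore
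\[ H_{(1),1}(0,0,z)=z\Big(\frac{\pi z}4\tanh\frac{\pi z}4-1\Big)\asymp\langle(0,0,z)\rangle^{4}\qquad\text{as }z\to\infty. \]
\end{remark}

\section{Asymptotics of Hermite functions on the CR sphere}

By \cite[Proposition 3.2]{BW} and the classical formula for the Riemannian kernel of an odd-dimensional sphere,
\begin{equation}
\label{e.BW}
p_{t,d}(w,z)=\frac{c_de^{d^2t}}t\int_\R e^{-(\lambda+iz)^2/4t}\,\partial_x^d\sum_{j\in\mathbb{Z}}e^{-(\arccos x+2j\pi)^2/4t}\bigg|_{x=\frac{\cosh\lambda}{\sqrt{1+|w|^2}}}d\lambda
\end{equation}
for a constant $c_d>0$. Let $p^0_t$ be the contribution of the term $j=0$, and let $\varphi(x)=\arccos^2x$, which is holomorphic on $\mathbb{C}\setminus(-\infty,-1]$.

\begin{lemma}
\label{l.images}
For $|w|,|z|\le1$ and $t\le1$, the function $p_{t,d}-p_t^0$ and each of its spatial derivatives are $O(e^{-1/t})$.
\end{lemma}

\begin{proof}
The terms with $j\ne0$ add up to $e^{-\varphi(x)/4t}\mathcal R(t,x)$, where
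\[ \mathcal R(t,x)=\sum_{j\ne0}e^{-(j^2\pi^2+j\pi\arccos x)/t}. \]
This sum is even in $\arccos x$, so it is holomorphic for $\re x>0$. There $|\re\arccos x|<\pi/2$, and so $|\mathcal R|\le Ce^{-\pi^2/2t}$. For real $x\ge1/2$, Cauchy's inequalities give
\[ |x^l\partial_x^l\mathcal R|\le C_le^{-\pi^2/2t},\qquad|x^l\varphi^{(l)}(x)|\le C_l(1+|\log x|)^2. \]
In \eqref{e.BW} we have $-\varphi(x)\le\lambda^2$, and derivatives in $w$ act through smooth multiples of $x\partial_x$. So each derivative of the integrand for $p_{t,d}-p^0_t$ is at most
\[ Ct^{-C}(1+|\lambda|)^C(\cosh\lambda)^{-d}e^{(1-2\pi^2)/4t}, \]
and we integrate in $\lambda$.
\end{proof}

To study $p_t^0$, let $x=\cos\theta/\sqrt{1+a}$ and set
\[ g(\theta,a)=\frac{\varphi(x)-\theta^2}{4a},\qquad b(\theta,a,t)=(2t)^de^{\varphi(x)/4t}\,\partial_x^de^{-\varphi(x)/4t}. \]
The function $b$ is a polynomial in $t$. Substituting $\theta=i\lambda$ shows that $p^0_t(\sqrt t\,w,tz)$ equals $F(t,|w|^2,z)$ times a factor independent of $(w,z)$, where
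\begin{equation}
\label{e.F}
F(t,A,Z):=\frac{e^{tZ^2/4}}i\int_{i\R}b(\theta,tA,t)\,e^{-\theta Z/2-Ag(\theta,tA)}\,d\theta.
\end{equation}
We will show that $F$ is holomorphic and free of zeros for $t$ in a complex disc of radius comparable to $(1+A+|Z|)^{-1}$.

\begin{lemma}
\label{l.cont}
Let $\xi=\xi(\theta)=\min(1,|\theta-\pi|)$. There is $c>0$ such that $g$ and $b$ continue holomorphically to the set where $-\pi/2<\re\theta<7\pi/4$ and $|a|<c\xi^2$. On this set, for $|t|\le\xi$,
\[ g=\frac{\theta\cot\theta}4\Big(1+O\Big(\frac{|a|}{\xi^2}\Big)\Big),\qquad b=\Big(\frac\theta{\sin\theta}\Big)^d\Big(1+O\Big(\frac{|a|}{\xi^2}+\frac{|t|}\xi\Big)\Big), \]
and $|\partial_a(ag)|\le C(1+|\theta|)/\xi$.
\end{lemma}

\begin{proof}
For $|\theta|\le1$ this follows from $\varphi(\cos\theta)=\theta^2$ and $\varphi'(\cos\theta)=-2\theta/\sin\theta$. For $|\theta|\ge1/2$ we have $|\cot\theta|\le C/\xi$, and we look for a solution of $\cos\delta=x$ in the form $\delta=\theta+\eta$ with $\eta=av\cot\theta$. It suffices that
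\[ v\,\frac{\sin\eta}\eta=\frac{\cos\eta-(1+a)^{-1/2}}a. \]
Put $a'=a\cot^2\theta$. Since $\eta^2=aa'v^2$, both sides are holomorphic in $(v,a,a')$, and at $a=a'=0$ the equation is $v=1/2$. The implicit function theorem gives a holomorphic solution $v=\frac12+O(|a|/\xi^2)$. Then $\delta^2$ continues $\varphi(x)$, and $g=\frac14v(2\theta+\eta)\cot\theta$ has the stated form. After decreasing $c$, Cauchy's inequality in $a$ gives the bound on $\partial_a(ag)$.

Next, $\sin\delta=(1+O(|a|/\xi^2))\sin\theta$, and for $l\ge1$
\[ \varphi^{(l)}(x)=\Big(-\frac1{\sin\delta}\,\partial_\delta\Big)^l\delta^2=O\big(|\theta|\,|\sin\theta|^{-l}\xi^{1-l}\big). \]
The constant term of $b$ as a polynomial in $t$ is $(\delta/\sin\delta)^d$. The coefficient of $t^j$ is a combination of products of $d-j$ derivatives of $\varphi$ of total order $d$, so it is $O(|\theta/\sin\theta|^d\xi^{-j})$.
\end{proof}

In particular $F(0,|w|^2,z)=(4\pi)^{d+1}h_{1,d}(w,z)$, by \eqref{e.heis}.

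We will use Laplace's method in the following form. Let $\Gamma$ be a segment or a circle, and let holomorphic functions $f_n\to f$ and $b_n\to b_\infty$ converge uniformly near $\Gamma$. Suppose that $\re f|_\Gamma$ has a unique maximum, which is nondegenerate and is attained at an interior point $\theta_0$ with $f'(\theta_0)=0$ and $b_\infty(\theta_0)\ne0$. If $N_n\to\infty$, then
\begin{equation}
\label{e.laplace}
\int_\Gamma b_ne^{N_nf_n}\,d\theta=N_n^{-1/2}e^{N_nf_n(\theta_n)}(\gamma+o(1)),
\end{equation}
where $\theta_n\to\theta_0$ is the nearby critical point of $f_n$, and $\gamma\ne0$ depends only on $f$, $b_\infty$ and $\Gamma$. To see this, translate $\Gamma$ by $\theta_n-\theta_0$, which causes an exponentially smaller error. On the new contour $\re(f_n-f_n(\theta_n))\le-c|\theta-\theta_n|^2$, and dominated convergence applies after rescaling.

\begin{prop}
\label{p.F}
There is $c>0$ with the following property. Given $A\ge0$ and $Z\in\R$, let $\Lambda=1+A+|Z|$ and $\xi_*=\sqrt{A/\Lambda}+1/\Lambda$. Then $F(t,A',Z')$ is holomorphic on the complex polydisc
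\[ |t|<c/\Lambda,\qquad|A'-A|<c\,\xi_*,\qquad|Z'-Z|<c, \]
and there $F(t,A,Z)\ne0$ and $|F(t,A',Z')|\le2|F(t,A,Z)|$.
\end{prop}

\begin{proof}
We have $\xi_*\le2$, and on the polydisc $|t|\le c\xi_*$ and $|tA'|\le2c\xi_*^2$. For small $c$, Lemma \ref{l.cont} shows that $\re g\ge0$ on $i\R$ and that the integrand in \eqref{e.F} is locally uniformly $O(e^{-|\theta|/2})$. This proves holomorphy.

If the remaining assertions fail for every $c$, there is a sequence of counterexamples $(t,A,Z,A',Z')$ with $c\to0$; we omit its index. Since $F$ is even in $Z$, we may assume $Z\ge0$. We obtain a contradiction by showing that, along a subsequence, $F(t,A,Z)\ne0$ and $F(t,A',Z')/F(t,A,Z)\to1$.

We divide both integrals by $e^{tZ^2/4}$, noting that $t(Z'^2-Z^2)\to0$. Wherever $\xi(\theta)$ is at least a fixed multiple of $\xi_*$, the error terms in Lemma \ref{l.cont} are uniformly $o(1)$. By the bound on $\partial_a(ag)$, the ratio of the two integrands there is
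\begin{equation}
\label{e.same}
\exp\big(o(1)(1+|\theta|)\big).
\end{equation}
After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $(A,Z)$ converges.} By dominated convergence, both integrals tend to the same value of the positive function $(4\pi)^{d+1}h_{1,d}$.

\emph{Case 2: $A\to\infty$ and $Z/A\to\zeta<\infty$.} The exponent in \eqref{e.F}, divided by $A$, tends to
\[ f(\theta)=-\frac{\zeta\theta}2-\frac{\theta\cot\theta}4=-\frac{\zeta\theta}2-\frac14+\frac14\sum_{j=1}^\infty\Big(\frac{j\pi}{j\pi-\theta}+\frac{j\pi}{j\pi+\theta}-2\Big). \]
On $(-\pi,\pi)$ we have $f''>0$, and $f$ has a critical point $\theta_0\in[0,\pi)$. The series shows that $\re f(\theta_0+iy)$ is strictly decreasing in $|y|$. Move the contour to $\theta_0+i\R$. For a large fixed $T$, both integrands are $O(e^{-A|y|/8})$ on $|y|\ge T$, so this part is negligible. On $|y|\le T$ apply \eqref{e.laplace}, absorbing \eqref{e.same} into the amplitude. The two integrals have the same nonzero leading term.

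\emph{Case 3: $Z\to\infty$ and $A/Z\to0$.} Now $\xi_*\to0$. Deform the contour into the line $\re\theta=3\pi/2$ and a clockwise circle $|\theta-\pi|=r$, where $r\asymp\xi_*$ is chosen below. On the line $\re(\theta\cot\theta)=\im\theta\,\tanh\im\theta$, so the line contributes $O(e^{-3\pi Z/4+o(Z)})$ to each integral. With $\theta=\pi-r\eta$, the circle contributes
\begin{equation}
\label{e.circle}
\frac{\pi^dr^{1-d}e^{-\pi Z/2}}i\oint_{|\eta|=1}\frac{1+o(1)}{\eta^d}\exp\Big(\frac{rZ\eta}2+\frac{\pi A(1+o(1))}{4r\eta}\Big)\,d\eta.
\end{equation}
Here the orientation is counterclockwise, and the terms $o(1)$ are holomorphic and uniform on $1/2<|\eta|<2$. By \eqref{e.same}, the exponent may be taken to be the same for the two integrals.

If $AZ\to u<\infty$, choose $r=1/Z$. Both contour integrals in \eqref{e.circle}, divided by $i$, then tend to
\begin{equation}
\label{e.J}
J(u):=2\pi\sum_{j=0}^\infty\frac{(\pi u/4)^j}{2^{j+d-1}\,j!\,(j+d-1)!}>0.
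\end{equation}
If $AZ\to\infty$, choose $r=\sqrt{\pi A/2Z}$. The exponent becomes $N(\eta+\eta^{-1}+o(1))$, where $N=rZ/2$ tends to infinity and is $o(Z)$, and \eqref{e.laplace} applies at $\eta=1$. In both situations the line is negligible, and the two integrals have the same nonzero leading term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sphere}]
(i) Write $A=|w|^2$ and $Z=z$, so that $\Lambda=\jw^2$. After rescaling, the vector fields become $T^t_0=\partial_z$ and
\[ T^t_j=e^{-itz}\Big(\sqrt{1+tA}\,\partial_{w_j}+\frac{i\overline w_j}{2\sqrt{1+tA}}\,\partial_z\Big). \]
Regard $w$ and $\overline w$ as independent complex variables. Let each of their components vary in a disc of radius $c\Lambda^{-1/2}$, let $z$ vary in a disc of radius $c$, and let $|t|\le c/\Lambda$. Then $A$ changes by $O(c\xi_*)$, so Proposition \ref{p.F} applies if $c$ is small. On this polydisc the coefficients of $\partial_{w_j}$ and $\partial_z$ in $T^t_j$ are $O(1)$ and $O(\Lambda^{1/2})$, respectively. Cauchy's inequalities on nested polydiscs show that
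\[ \mathcal K_\kappa(t,w,z):=\frac{T^t_\kappa\big(F(t,|w|^2,z)\big)}{F(t,|w|^2,z)} \]
is holomorphic in $|t|\le c/\Lambda$ and bounded there by $C_\kappa\Lambda^{\ell/2}$. Let $H_{\kappa,j}$ be its Taylor coefficients in $t$. They satisfy the stated bounds, and $H_{\kappa,0}=H_\kappa$.

If $c$ is small and $0<t\le c/\Lambda$, the point $(\sqrt t\,w,tz)$ is so close to the pole that $p_{t,d}\ge C^{-1}e^{-1/4t}$ there, by \eqref{e.gauss}. Lemma \ref{l.images} and the identity
\[ \frac{T_\kappa p_{t,d}}{p_{t,d}}-\frac{T_\kappa p^0_t}{p^0_t}=\frac{T_\kappa(p_{t,d}-p^0_t)}{p_{t,d}}-\frac{T_\kappa p^0_t}{p^0_t}\cdot\frac{p_{t,d}-p^0_t}{p_{t,d}} \]
then give $K^t_\kappa=\mathcal K_\kappa+O(e^{-1/2t})$.

(ii) For $t\Lambda\le c/2$ this follows from (i). Otherwise, either $t$ is bounded below or $(\sqrt t\,w,tz)$ lies outside a fixed neighborhood of the pole. Neel and Sacchelli \cite{NS} proved that on a complete manifold the derivatives of order $j$ of $\log p_t$ are $O(t^{-j})$, uniformly on any compact set of pairs of distinct points whose minimizers are all strongly normal. The last condition is automatic on a contact manifold. Therefore
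\[ |K^t_\kappa|\le Ct^{|\kappa|/2-k}=Ct^{-\ell/2}\le C\Lambda^{\ell/2}. \]
Since also $|H_\kappa|\le C\Lambda^{\ell/2}$ and $t\Lambda>c/2$, the estimate follows.

(iii) Sufficiency follows from (ii). For necessity we find a continuous curve, going to infinity, along which
\begin{equation}
\label{e.lower}
|H_{\kappa,1}|\ge c\,\Lambda^{\ell/2+1}.
\end{equation}
This is enough. Indeed, suppose that $tR(t)^{\ell+2}$ is bounded below along a sequence $t\downarrow0$. For a small fixed $\varepsilon>0$, choose points on the curve with $t\Lambda^{\ell/2+1}=\varepsilon$. They lie in $\{\jw\le R(t)\}$, and (i) gives $|K^t_\kappa-H_\kappa|\ge c\varepsilon-C\varepsilon^2-o(1)$ there.

First let $\ell\ge1$. Take $z=Z\to\infty$ and $w=Z^{-1/2}(1,\ldots,1)$, so that $A=d/Z$ and $\xi_*\asymp1/Z$. For $j\ge1$ the field $T^t_j$ annihilates $\overline w$, and it acts on functions of $(A,Z)$ as
\[ \overline w_je^{-itZ}\Big(\sqrt{1+tA}\,\partial_A+\frac i{2\sqrt{1+tA}}\,\partial_Z\Big). \]
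Put $t=\sigma/Z$. By Proposition \ref{p.F} and Cauchy's inequalities, uniformly for small complex $\sigma$,
\begin{equation}
\label{e.phase}
Z^{-\ell/2}\mathcal K_\kappa=e^{-i\ell\sigma}r_Z(\sigma)+O(1/Z),\qquad r_Z(\sigma):=\frac{\partial_A^\ell\partial_Z^{k-\ell}F}{Z^\ell F}\Big(\frac\sigma Z,\frac dZ,Z\Big).
\end{equation}
The function $F$ is real for real arguments, so $r_Z'(0)$ is real. The computation \eqref{e.circle} with $t=0$ and $r=1/Z$ gives
\[ F(0,u/Z,Z+\zeta)=\pi^dZ^{d-1}e^{-\pi(Z+\zeta)/2}\big(J(u)+o(1)\big), \]
uniformly for complex $u$ near $d$ and complex $\zeta$ near $0$. Hence $r_Z(0)$ tends to $r_\infty=(-\pi/2)^{k-\ell}J^{(\ell)}(d)/J(d)$, which is nonzero by \eqref{e.J}. Differentiating \eqref{e.phase} at $\sigma=0$ shows that $Z^{-\ell/2-1}\im H_{\kappa,1}\to-\ell r_\infty$. This proves \eqref{e.lower}.

Finally let $\ell=0$, and take $w=0$ and $z=Z\to\infty$. Write
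\[ F(t,0,Z)=e^{tZ^2/4}\big(G_0(Z)+tG_1(Z)+\cdots\big). \]
By Lemma \ref{l.cont}, the coefficients of $1$ and $t$ in $b(\theta,0,t)$ have poles at $\pi$ of order exactly $d$ and at most $d+1$, respectively. Moving the contour to $\re\theta=3\pi/2$ gives
\[ G_j(Z)=e^{-\pi Z/2}\big(q_j(Z)+O(e^{-\pi Z/4})\big),\qquad j=0,1, \]
where $q_0$ and $q_1$ are polynomials with $\deg q_0=d-1$ and $\deg q_1\le d$. The derivatives of the error terms obey the same bound. So $\psi=Z^2/4+G_1/G_0$ satisfies $\psi'=Z/2+O(1)$ and $\psi^{(j)}=O(1)$ for $j\ge2$. Therefore
\[ H_{\kappa,1}(0,Z)=\sum_{j=1}^k\binom kj\psi^{(j)}\,\frac{G_0^{(k-j)}}{G_0}=\frac k2\Big(-\frac\pi2\Big)^{k-1}Z+O(1), \]
which is \eqref{e.lower} in this case.
\end{proof}

\end{document}
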